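\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ok}{\mathcal{O}_K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A proof of Peck's theorem without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1,\alpha_1,\ldots,\alpha_d$ be a basis of a real number field of degree at least three. Peck showed in 1961 that, in Dirichlet's theorem on simultaneous approximation to $\alpha_1,\ldots,\alpha_d$, all but one of the errors can be reduced by a power of a logarithm. We give a short proof of this result, in its uniform form, from the pigeonhole principle and the integrality of norms and traces. The unit on which earlier proofs depend is replaced by a quotient of two algebraic integers whose vectors of conjugates are nearly parallel.
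\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

Write $\|x\|$ for the distance from a real number $x$ to $\Z$. Littlewood's conjecture, which dates from about 1930, predicts that
\[
\liminf_{n\to\infty}n\|n\alpha_1\|\|n\alpha_2\|=0
\]
for any two real numbers $\alpha_1$ and $\alpha_2$. Cassels and Swinnerton-Dyer \cite{CS} verified this in 1955 for pairs from the same cubic field. Six years later Peck \cite{Peck} obtained a quantitative result for fields of every degree greater than two. We state it in the uniform form given by Dhanda, Flynn, and Haynes \cite[Theorem 1]{DFH}.

\begin{theorem}\label{thm.Main}
Let $K\subseteq\R$ be a number field of degree $d+1\ge 3$, with $\Q$-basis $1,\alpha_1,\ldots,\alpha_d$. For a suitable constant $C=C(\alpha_1,\ldots,\alpha_d)$ and every $T\ge 2$, the inequalities
\begin{equation}\label{eqn.Peck}
\|n\alpha_1\|\le Cn^{-1/d},\qquad
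\|n\alpha_i\|\le Cn^{-1/d}(\log T)^{-1/(d-1)}\quad(2\le i\le d)
\end{equation}
have an integer solution $n$ with $1\le n\le T$.
\end{theorem}

Because $\alpha_2$ is irrational, these solutions tend to infinity with $T$. Multiplying the inequalities therefore gives
\[
\liminf_{n\to\infty}n\log n\,\|n\alpha_1\|\cdots\|n\alpha_d\|<\infty .
\]
Our purpose is to prove Theorem \ref{thm.Main} without any appeal to the unit group of $K$.

Here is the argument in outline. Peck's trace construction reduces the problem to finding a large algebraic integer $\gamma\in K$, of bounded norm, whose other $d$ conjugates are nearly equal. Dirichlet's approximation theorem supplies, at every scale, an algebraic integer of bounded norm whose other conjugates are small, and these conjugates are described by a vector in $\R^d$. There are on the order of $\log T$ well separated scales below $T$, and the directions in $\R^d$ form a set of dimension $d-1$. Hence two of these integers, say $\beta$ and $\beta'$, have vectors whose directions agree to within $O((\log T)^{-1/(d-1)})$. This says that the other conjugates of $\beta'/\beta$ are nearly equal. The quotient need not be integral, but multiplication by the norm of $\beta$ makes it so, and costs only a constant factor.

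The earlier proofs known to us all take $\gamma$ to be a unit, constructed with the help of Dirichlet's unit theorem. Apart from Peck's own, the closest are those of Dhanda, Flynn, and Haynes \cite{DFH}, who apply Minkowski's convex body theorem to a lattice of logarithms and arguments of units, and of Bugeaud and de Mathan \cite{BdM}, who apply the pigeonhole principle to linear forms in the logarithms of independent units. Hinkel \cite{Hinkel} treats complex cubic fields constructively, using the powers of one unit. The proof below needs neither the unit theorem nor Minkowski's theorem. It takes no logarithms or arguments of conjugates, and it makes no distinction between real and non-real embeddings. The papers \cite{DFH} and \cite{BdM} also contain weighted and $p$-adic refinements, which we do not pursue, except for a remark on divisibility at the end of Section \ref{sec.Proof}.

Two of our ingredients are borrowed. The trace construction in Section \ref{sec.Proof} is due to Peck, and we use it in the form found in \cite[Section 2]{BdM} (see also \cite[Lemma 9]{DFH}). Producing many integers of bounded norm, as in Lemma \ref{lem.Scale}, and then dividing one by another, is Dirichlet's classical method for solving Pell's equation and constructing units. There the integers are sorted by norm and residue class. What we contribute is the observation that sorting them by direction leads straight to Peck's theorem.

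\medskip
\noindent\textbf{Notation:} The constants implied by $O$, $\ll$, and $\gg$ depend on $\alpha_1,\ldots,\alpha_d$ and on nothing else. In particular they are independent of the parameters $Q$, $B$, and $M$ below. We write $x\asymp y$ for $x\ll y\ll x$. A real polynomial $h$ of degree less than $d$ is identified with its coefficient vector in $\R^d$, and $|h|$ is the largest absolute value of its coefficients. The index $k$ always runs over $1,\ldots,d$.

\section{Background from algebraic number theory}\label{sec.Background}

Let $\Ok$ be the ring of integers of $K$, and let $\sigma_0,\ldots,\sigma_d$ be the embeddings of $K$ in $\C$, with $\sigma_0$ the identity. The trace $\Tr(\beta)$ and the norm $\Nm(\beta)$ of $\beta\in K$ are the sum and the product of $\sigma_0(\beta),\ldots,\sigma_d(\beta)$. They are rational, and they lie in $\Z$ when $\beta\in\Ok$. For nonzero $\beta\in\Ok$ we thus have $|\Nm(\beta)|\ge 1$, and also
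\begin{equation}\label{eqn.Adjugate}
\Nm(\beta)/\beta=\sigma_1(\beta)\cdots\sigma_d(\beta)\in\Ok,
\end{equation}
since the quotient lies in $K$ and the product is an algebraic integer. Once and for all we fix $\xi\in\Ok$ with $K=\Q(\xi)$, and we put $\xi_k=\sigma_k(\xi)$.

We recall Dirichlet's approximation theorem: given $x_1,\ldots,x_d\in\R$ and an integer $Q\ge1$, there is an integer $1\le\ell\le Q^d$ with $\|\ell x_i\|\le 1/Q$ for all $i$. (Among $Q^d+1$ consecutive multiples of $(x_1,\ldots,x_d)$, reduced modulo $\Z^d$, two fall into the same one of $Q^d$ cubes of side $1/Q$.) Our first lemma translates this into a statement about $\Ok$.

\begin{lemma}\label{lem.Scale}
For every integer $Q\ge 1$ there exist $\beta\in\Ok$ and a real polynomial $h$ of degree less than $d$, with $0<|h|\le 1/Q$, such that $\sigma_k(\beta)=h(\xi_k)$ for all $k$ and
\begin{equation}\label{eqn.Scale}
|\beta|\asymp Q^d,\qquad |\sigma_k(\beta)|\asymp Q^{-1},\qquad |\Nm(\beta)|\asymp 1 .
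\end{equation}
\end{lemma}

\begin{proof}
The monic polynomial $g(X)=(X-\xi_1)\cdots(X-\xi_d)$ has real coefficients, being the minimal polynomial of $\xi$ divided by $X-\xi$. Dirichlet's theorem, applied to its $d$ lower coefficients, gives an integer $1\le\ell\le Q^d$ and a real polynomial $h$ of degree less than $d$, with $|h|\le 1/Q$, such that
\[
P=\ell g+h\in\Z[X].
\]
Put $\beta=P(\xi)\in\Ok$. This is nonzero, since $P$ has degree $d$ and $\xi$ has degree $d+1$. As $g(\xi_k)=0$, we have $\sigma_k(\beta)=P(\xi_k)=h(\xi_k)$, and in particular $h\ne0$.

The coefficients of $P$ are $O(Q^d)$ and those of $h$ are $O(1/Q)$, so each of the numbers
\[
Q^{-d}|\beta|,\quad Q|\sigma_1(\beta)|,\quad\ldots,\quad Q|\sigma_d(\beta)|
\]
is $\ll1$. Their product is $|\Nm(\beta)|\ge1$, so each is also $\gg1$, and \eqref{eqn.Scale} follows.
\end{proof}

The second lemma takes the place of the construction of a unit with nearly equal conjugates in \cite[Lemma 8]{DFH}. The parameter $M$ is the precision, while $B$ serves only to ensure that $\gamma$ is large.

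\begin{lemma}\label{lem.Quotient}
For all integers $B\ge2$ and $M\ge1$ there exist $\gamma\in\Ok$ and real numbers $t$ and $R$, with $B\le R\le B^{2dM^{d-1}}$, such that, for all $k$,
\begin{equation}\label{eqn.Quotient}
|\gamma|\asymp R^d,\qquad |\sigma_k(\gamma)|\ll\frac1R,\qquad |\sigma_k(\gamma)-t|\ll\frac1{MR}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=2dM^{d-1}$, and for $0\le j\le J$ let $\beta_j$ and $h_j$ be given by Lemma \ref{lem.Scale} with $Q=B^j$. The $J+1$ points $h_j/|h_j|$ lie on the boundary of the cube $[-1,1]^d$. Cut each of its $2d$ faces into $M^{d-1}$ cubical cells of side $2/M$. There are $J$ cells in all, so two of the points, with indices $a<b$, share a cell. Their difference has sup norm at most $2/M$. Multiplying it by $|h_b|\le B^{-b}$, and writing $\lambda=|h_b|/|h_a|$, we get $|h_b-\lambda h_a|\le 2/(MB^b)$. Evaluation at $\xi_k$ then gives
\begin{equation}\label{eqn.Parallel}
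|\sigma_k(\beta_b)-\lambda\sigma_k(\beta_a)|\ll\frac1{MB^b}.
\end{equation}
Now set
\[
\gamma=\Nm(\beta_a)\,\frac{\beta_b}{\beta_a},\qquad t=\Nm(\beta_a)\,\lambda,\qquad R=B^{b-a}.
\]
Then $B\le R\le B^J$, and $\gamma\in\Ok$ by \eqref{eqn.Adjugate}. The first two estimates in \eqref{eqn.Quotient} follow from \eqref{eqn.Scale}. The third is \eqref{eqn.Parallel} multiplied by $|\Nm(\beta_a)/\sigma_k(\beta_a)|\asymp B^a$.
\end{proof}

\section{Proof of Theorem \ref{thm.Main}}\label{sec.Proof}

Since $K$ has dimension $d+1$ over $\Q$, the $d$ linear equations
\[
\Tr(\theta)=\Tr(\alpha_2\theta)=\cdots=\Tr(\alpha_d\theta)=0
\]
have a nonzero solution $\theta\in K$. Fix one, and multiply it by a positive integer so that $\theta,\alpha_1\theta,\ldots,\alpha_d\theta$ all lie in $\Ok$. For any $\gamma\in\Ok$ the numbers $q=\Tr(\theta\gamma)$ and $p_i=\Tr(\alpha_i\theta\gamma)$ are rational integers. The contributions of $\sigma_0$ to $p_i$ and to $q\alpha_i$ are the same, so
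\[
p_i-q\alpha_i=\sum_{k=1}^dA_{ik}\,\sigma_k(\gamma),\qquad\text{where}\quad A_{ik}=(\sigma_k(\alpha_i)-\alpha_i)\,\sigma_k(\theta).
\]
The case $\gamma=1$ shows that $\sum_kA_{ik}=0$ for $2\le i\le d$. For these $i$ we may therefore replace $\sigma_k(\gamma)$ in the sum by $\sigma_k(\gamma)-t$, for any $t$. Taking $\gamma$, $t$, and $R$ from Lemma \ref{lem.Quotient}, and putting $n=|q|$, we obtain
\begin{equation}\label{eqn.Errors}
\|n\alpha_1\|\ll\frac1R,\qquad \|n\alpha_i\|\ll\frac1{MR}\quad(2\le i\le d).
\end{equation}

It remains to choose $B$ and $M$. By \eqref{eqn.Quotient} we have $q=\theta\gamma+O(1)$ and $|\theta\gamma|\asymp R^d$. Hence
\[
c_1R^d-c_2\le n\le c_2R^d,
\]
with positive constants $c_1$ and $c_2$ which do not depend on $B$ or $M$. Let $B\ge2$ be the least integer with $c_1B^d>c_2$ and $B\ge c_2$, and put $c_3=2d(d+1)\log B$. Since $B\le R\le B^{2dM^{d-1}}$, it follows that
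\[
1\le n\le R^{d+1}\le\exp(c_3M^{d-1}).
\]
Moreover $1/R\ll n^{-1/d}$, so \eqref{eqn.Errors} gives
\begin{equation}\label{eqn.Final}
\|n\alpha_1\|\ll n^{-1/d},\qquad \|n\alpha_i\|\ll n^{-1/d}M^{-1}\quad(2\le i\le d).
\end{equation}
If $\log T\ge c_3$, take $M=\lfloor(c_3^{-1}\log T)^{1/(d-1)}\rfloor\ge 1$. Then $n\le T$ and $M\gg(\log T)^{1/(d-1)}$, so \eqref{eqn.Final} yields \eqref{eqn.Peck}. If $\log T<c_3$, then $n=1$ satisfies \eqref{eqn.Peck} as soon as $C\ge c_3^{1/(d-1)}$. Theorem \ref{thm.Main} is proved.\qed

\medskip
We close by noting that $n$ can be made divisible by any given integer $m\ge1$. In the proof of Lemma \ref{lem.Quotient}, take $J=2dM^{d-1}m^{d+1}$, and sort the indices $j$ both by cell and by the class of $\beta_j$ in $\Ok/m\Ok$, which has $m^{d+1}$ elements. Then, by \eqref{eqn.Adjugate},
\[
\gamma-\Nm(\beta_a)=\frac{\Nm(\beta_a)}{\beta_a}\,(\beta_b-\beta_a)\in m\Ok,
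\]
and so $q\equiv\Nm(\beta_a)\Tr(\theta)=0\pmod m$. The constant $c_3$ is multiplied by $m^{d+1}$, but the implied constants in \eqref{eqn.Final} are unchanged. Letting $M\to\infty$, we find infinitely many multiples $n$ of $m$ with $n^{1/d}\max_i\|n\alpha_i\|\ll1$, the bound being independent of $m$. This recovers a theorem of Bugeaud \cite[Theorem 1.2]{Bugeaud}, which is also the first assertion of \cite[Theorem 2]{DFH}.

\end{document}
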